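\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\parskip\medskipamount
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\tX}{\widetilde X}
\newcommand{\oW}{\overline W}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\trel}{t_{\mathrm{rel}}^*}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ent}{\operatorname{Ent}}

\begin{document}

\title{\bf Cutoff and mixing profiles for random walk on random graphs with many communities of unequal sizes}
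\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hermon, \v{S}arkovi\'c and Sousi considered configuration models with boundedly many communities of comparable sizes. They showed that simple random walk has cutoff exactly when $\alpha\log n\to\infty$, where $\alpha$ is the Cheeger constant of the community chain. We remove both assumptions on the communities. For any number of communities whose sizes satisfy $\sum_i1/n_i\to0$, we express the distance to equilibrium from every starting vertex through an entropy process reflected at a barrier set by the communities. This yields a necessary and sufficient condition for cutoff, and a spectral condition for cutoff at the entropic time.

For boundedly many communities the original dichotomy holds whatever their relative sizes, and a spectral version of it needs no lower bound on the internal degrees. It fails once their number is allowed to diverge, however slowly. For comparable sizes we find the exact cutoff window and show that the profile is Gaussian.
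\end{abstract}

\section{Introduction}

This paper concerns the simple random walk on sparse random graphs with a community structure. We start with a construction which contains both models studied by Hermon, \v{S}arkovi\'c and Sousi in~\cite{HSS}.

\begin{definition}[block model]
Let $V$ be a set of $n$ vertices, where $v$ carries $\deg(v)\in[3,\Delta]$ half-edges and $\Delta$ is fixed. The set $H$ of all $N$ half-edges is partitioned into non-empty \emph{classes} $H_1,\dots,H_M$ of sizes $N_1,\dots,N_M$. Let $E$ be a symmetric matrix of non-negative integers with even diagonal and row sums $N_j$. Choose $\eta$ uniformly among the perfect matchings of $H$ such that
\[
|\{b\in H_i:\eta b\in H_j\}|=E_{ij}\quad\text{for all }i,j.
\]
We write $G$ for the multigraph with edges $\{b,\eta b\}$.
\end{definition}

\begin{definition}[the two models]
We consider sequences of block models with $n\to\infty$ of either of the following kinds.

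\emph{Model A.} The set $V$ is partitioned into $V_1,\dots,V_m$, where $m$ is unrestricted and $\sum_i1/|V_i|\to0$. The set $\cC_i$ of half-edges at $V_i$ consists of an internal class, which is matched to itself, and (if $m\ge2$) an outgoing class, which is matched to the other outgoing classes. Every vertex has at least $3$ internal half-edges.

\emph{Model B.} The number of classes is bounded and $\min_jN_j\to\infty$. We put $m=M$ and $\cC_i=H_i$.

In both cases we call $\cC_1,\dots,\cC_m$ the \emph{communities}, and we set
\[
\pi_i=|\cC_i|/N,\qquad \pi_*=\min_i\pi_i,\qquad \kappa=\min\{m,\log(e/\pi_*)\}.
\]
\end{definition}

Model A is the $m$-communities model of~\cite{HSS} without the assumptions $m=O(1)$ and $|V_i|\asymp n$. It allows any $m=o(\sqrt n)$. The condition $\sum_i1/|V_i|\to0$ cannot be dropped: a community with internal degrees $3$ and few outgoing half-edges contains a two-vertex component of $G$ with probability of order $1/|V_i|$. Model B contains the $2$-communities model of~\cite{BH,HSS}, in which the classes are the half-edges at $V_1$ and at $V_2$. It also contains the version of that model with more communities, and it asks nothing of the internal degrees.

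Let $P$ be the transition matrix of the simple random walk $X$ on $G$, let $\pi(v)=\deg(v)/N$, and put
\[
d_x(t)=\|P^t(x,\cdot)-\pi\|_{\rm TV},\qquad d(t)=\max_xd_x(t),\qquad \tmix(\eps)=\min\{t:d(t)\le\eps\}.
\]
There is \emph{cutoff} if $\tmix(\eps)/\tmix(1-\eps)\to1$ in probability for every $\eps\in(0,1)$.

\emph{Notation.} We use $\mathbb P,\mathbb E$ for the graph and $\bP,\bE$ for the walk given the graph, and w.h.p.\ means with $\mathbb P$-probability $1-o(1)$. Constants $c,C$, and those implicit in $\lesssim$ and $\asymp$, depend only on $\Delta$ and, in Model B, on the bound on $M$. When we assume $\pi_*\asymp1$ they may also depend on the lower bound on $\pi_*$. Times are rounded to integers, and $n$ is always taken large.

The bottlenecks are measured by a deterministic reversible kernel $\overline P$ on $V$. From $v$ it picks a uniform half-edge at $v$, say of class $i$, then a class $j$ with probability $E_{ij}/N_i$, and moves to the vertex of a uniform element of $H_j$. Let $\gamma$ be the absolute spectral gap of $\overline P$, which we assume to be positive. In the $2$-communities model $\gamma$ equals the parameter $\alpha=E_{12}/N_1+E_{12}/N_2\le1$ of~\cite{HSS}. In Model A with $m\ge2$, let $Q(i,j)$ be the proportion of $\cC_i$ matched to $\cC_j$, and let $\gamma_Q$ and $\alpha$ be the spectral gap and the Cheeger constant of $Q$. We check in Appendix~\ref{app:comb} that
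\begin{equation}\label{eq:gammaQ}
\gamma\asymp\gamma_Q\qquad\text{and}\qquad \alpha/m\le\gamma_Q\le2\alpha .
\end{equation}

Let $\tX$ be the lift of $X$ to the universal covering tree of $G$, and let $F(u,v)$ be the probability that the walk on this tree started from $u$ ever visits $v$. With $t_0=\lceil\log N\rceil$, define
\[
W_{s,t}=-\log F(\tX_s,\tX_t),\qquad
\mathfrak h=\frac{\mathbb E\,\bE_\pi W_{0,t_0}}{t_0},\qquad
\sigma^2=\frac{\mathbb E\Var_\pi W_{0,t_0}}{t_0},\qquad t_*=\frac{\log n}{\mathfrak h}.
\]
The entropy rate $\mathfrak h$ is of order $1$, and $t_*$ is the entropic time. All three theorems below hold for both models.

\begin{theorem}\label{thm:cutoff}
For every $\eps\in(0,1)$ there is a constant $C(\eps)$ such that w.h.p.
\[
|\tmix(\eps)-t_*|\le C(\eps)\left(\sqrt{\frac{\log n}{\gamma}}+\frac\kappa\gamma\right).
\]
In particular, there is cutoff at time $t_*$ whenever $\gamma\log n/\kappa\to\infty$.

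If $m$ is bounded, then there is cutoff if and only if $\gamma\log n\to\infty$, whatever the relative sizes of the communities, and w.h.p.\ $\tmix(1/4)\asymp\log n+1/\gamma$.
\end{theorem}

By~\eqref{eq:gammaQ}, Theorems 1.3 and 1.4 of~\cite{HSS} follow from the case $\pi_*\asymp1$. The term $\kappa/\gamma$ cannot be reduced. Indeed, join $m$ equal communities along a cubic expander, with a proportion $\beta$ of outgoing half-edges. Then $\gamma\asymp\beta$, the stationary walk changes community at rate $\beta$, and it needs order $\log m\asymp\kappa$ changes to mix.

In the setting of~\cite{HSS} we determine the window and the profile.

\begin{theorem}\label{thm:gauss}
Suppose that $\pi_*\asymp1$ and $\gamma\log n\to\infty$. Then $1\lesssim\sigma^2\lesssim1/\gamma$, and for every $\lambda\in\mathbb R$
\[
d\left(t_*+\lambda\,\sigma\,\mathfrak h^{-3/2}\sqrt{\log n}\right)\to\Phi(-\lambda)\quad\text{in probability},
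\]
where $\Phi$ is the standard normal distribution function.
\end{theorem}

Both bounds on $\sigma^2$ are attained (Remark~\ref{rem:window}). Thus the bound $\sqrt{\log n/\alpha}$ on the window from~\cite{HSS} is sharp for some degree sequences, while for regular graphs the window has order $\sqrt{\log n}$ throughout the cutoff regime.

Our main result covers all values of $m$ and $\gamma$. Fix the starting vertex $x$, and let $e_s$ be the half-edge through which the walk leaves $X_s$. Write $j\sim v$ if $H_j$ contains a half-edge at $v$, and let $a_s(j)=N\bP_x(e_s\in H_j)/N_j$. Define
\[
Y_0=\log N,\qquad Y_s=\log\max_{j\sim X_s}a_s(j)\quad(s\ge1),\qquad Z_t=\max_{0\le s\le t}\,(Y_s-W_{s,t}).
\]
Finally, let $T=\lceil\gamma^{-1}\log^2N\rceil$, let $K=C_0\log T$ for a sufficiently large constant $C_0$, and put
\[
D_x(t)=1-\sum_{i=1}^m\min\bigl\{\pi_i,\ \bP_x(e_t\in\cC_i,\ Z_t\le K)\bigr\}.
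\]
Let $t_D(\eps)$ be the least $t$ such that $D_x(s)\le\eps$ for all $x$ and all $s\in[t,T]$.

\begin{theorem}\label{thm:profile}
W.h.p., for every $x\in V$,
\[
\sum_{t=0}^T\bigl(d_x(t)-D_x(t)\bigr)^2\le C\log T\qquad\text{and}\qquad d_x(t)\ge D_x(t)-\frac2T\quad\text{for all }t\le T.
\]
Consequently, for fixed $0<\delta<\eps<1$, w.h.p.
\begin{equation}\label{eq:sandwich}
t_D(\eps+\delta)\le\tmix(\eps)\le t_D(\eps-\delta)+C\delta^{-2}\log T,
\end{equation}
and there is cutoff if and only if $t_D(\eps)/t_D(1-\eps)\to1$ in probability for every $\eps\in(0,1)$.
\end{theorem}

The next proposition shows that $T$ exceeds the mixing time, and that the error $\log T$ is of order $\log\tmix(1/4)$. We write $\trel$ for the inverse of the absolute spectral gap of $P$.

\begin{prop}\label{prop:trel}
For fixed $\eps\in(0,1)$, w.h.p.
\[
\trel\asymp1/\gamma,\qquad \tmix(1/4)\gtrsim\log n+1/\gamma,\qquad \tmix(\eps)\le C(\eps)(\log n+\kappa/\gamma).
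\]
\end{prop}

The formula for $D_x$ involves the law of the class of the walk given $G$. Some such dependence on the motion between communities is unavoidable, because Model A can imitate any reversible chain.

\begin{prop}\label{prop:embed}
Let $\cL$ be an irreducible reversible generator on $m\ge2$ states with rational rates. There are a constant $\vartheta>0$ and a sequence in Model A, with $m$ communities, $\Delta=4$ and $O(1)$ outgoing half-edges, such that the following limits hold in probability. For each $t>0$, $d(\vartheta Nt)$ converges to the worst-case total variation distance of $e^{t\cL}$ from equilibrium, and $\trel/(\vartheta N)$ converges to the relaxation time of $\cL$.
\end{prop}

Applying this to hypercubes and taking a diagonal sequence gives cutoff with $\alpha\log n\to0$ and $\gamma\log n\to0$, where $m\to\infty$ as slowly as we like. So the dichotomy in Theorem~\ref{thm:cutoff} needs bounded $m$. In the same way, Pak's example~\cite[Chapter~18]{LP} gives a sequence with $\trel=o(\tmix(1/4))$ and no cutoff.

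Two hypotheses of~\cite{HSS} remain in our results. The degrees are bounded, and for unbounded $m$ the internal degrees are at least $3$.

\subsection{Related work}

The closest works are~\cite{HSS} and the paper of Ben-Hamou~\cite{BH}. She proved the dichotomy and a Gaussian profile for the non-backtracking walk with two comparable communities, and asked about weaker assumptions, more communities and the simple random walk. Without communities, cutoff for simple random walk was proved in~\cite{LS} for regular graphs, with a Gaussian profile, and in~\cite{BLPS,BLP} for other degree sequences. Lifts of a fixed graph are treated in~\cite{BL,CK}, and directed models with several communities or layers in~\cite{BPQ,FG}.

We borrow several ideas. The link between entropy and the Green distance $-\log F$ is from~\cite{BHM}, and martingale proofs of central limit theorems for such distances appear in~\cite{Bj,BQ}. Running many independent walks to control all starting points is a device of~\cite{BCS}. Lemma~\ref{lem:smooth} is a truncated form of the entropy production argument in~\cite{Oz}, which is also used in~\cite{Al}. Lemma~\ref{lem:cut} extends the counting proof of expansion in~\cite{Bo}. Regeneration times play a central role in~\cite{BLPS,HSS}.

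\subsection{Organisation}

Section~\ref{sec:overview} outlines the argument. Section~\ref{sec:spectrum} contains the spectral estimates and the proof of Proposition~\ref{prop:trel}. Section~\ref{sec:tree} studies $W_{0,t}$ for the stationary walk, and Section~\ref{sec:switch} proves the switching estimates. Theorem~\ref{thm:profile} is proved in Section~\ref{sec:profile}, and Theorems~\ref{thm:cutoff} and~\ref{thm:gauss} in Section~\ref{sec:worst}. The appendices contain a counting lemma and the proofs of~\eqref{eq:gammaQ} and Proposition~\ref{prop:embed}.

\section{Overview}\label{sec:overview}

Throughout the paper we write $f_t=P^t(x,\cdot)/\pi$ for the density of the walk. While the walk spreads as it would on a tree, $\log f_t(X_t)$ is close to $\log N-W_{0,t}$. If it stays for long in a small community, it fills that community and the density stops decreasing. The decrease resumes when the walk leaves. The barrier $Y_s$ records this effect, and the core of the paper is the estimate
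\[
\log f_t(X_t)=Z_t+O(\log T).
\]

\subsection{Bounding the density}

The lower bound on $f_t(X_t)$ holds on every graph. For the upper bound we follow the trajectory and control the mass which joins it through half-edges that it has not used. Such a half-edge is exchangeable with the other unused half-edges of its class, so it rarely receives much more mass than their average. Applying this to $T$ independent walks gives a failure probability small enough for a union bound over $x$. The same lemma later takes us from typical starting points to the worst one. No coupling with a branching process is needed.

\subsection{Equilibrium inside the communities}

We show that the Dirichlet form of $G$ controls the variance of a function inside the communities, with a constant that does not depend on their sizes. A signed version controls the negative eigenvalues, so we never pass to the lazy walk. It follows that, at all but $O(\log T)$ times, the density truncated at a power of $T$ is nearly constant on each community. This turns the estimate on $\log f_t(X_t)$ into a formula for $d_x(t)$.

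\section{Controlling the spectrum}\label{sec:spectrum}

We regard functions on $V$ as functions on $H$. Inner products and the norms $\|\cdot\|_p$ refer to the uniform probability measure on $H$, which projects to $\pi$, and $\|\cdot\|=\|\cdot\|_2$. Let $\Pi$ be the operator which averages over each community, and let $\cE(f)=\langle f,(I-P)f\rangle$. For $f:V\to\mathbb R$ and $\theta=\pm1$,
\begin{equation}\label{eq:form}
\langle f,(I-\theta P)f\rangle=\tfrac12\|f-\theta f\circ\eta\|^2 .
\end{equation}
The following lemma is proved in Appendix~\ref{app:comb}.

\begin{lemma}\label{lem:cut}
In Model B, w.h.p.\ every $\chi:V\to\{-1,0,1\}$ and $\theta=\pm1$ satisfy
\[
\sum_j\min_{z\in\{-1,0,1\}}|\{b\in H_j:\chi(b)\ne z\}|\le C\,|\{b:\chi(\eta b)\ne\theta\chi(b)\}| .
\]
When $M=1$, the constant is absolute and the failure probability is $O(1/N)$.
\end{lemma}

\begin{prop}\label{prop:poincare}
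In both models, w.h.p.\ every $f:V\to\mathbb R$ and $\theta=\pm1$ satisfy
\begin{equation}\label{eq:poincare}
\|f-\Pi f\|\le C\|f-\theta f\circ\eta\| .
\end{equation}
\end{prop}

\begin{proof}
Consider Model B. Let $\mu$ be the function equal on $H_j$ to a median $\mu_j$ of $f$ on $H_j$. For $a>0$ let $\psi_a(y)=\operatorname{sgn}(y)\mathbf 1\{|y|>a\}$. This function is odd and non-decreasing, so $\psi_a(\mu_j)$ is a median of $\psi_a(f)$ on $H_j$. As medians minimise the $L^1$ distance, Lemma~\ref{lem:cut} gives
\[
\|\psi_a(f)-\psi_a(\mu)\|_1\le C\|\psi_a(f)-\psi_a(\theta f\circ\eta)\|_1 .
\]
Let $w(a)$ be the distance from $a$ to $\{\pm\mu_1,\dots,\pm\mu_M\}$. We integrate against $w(a)\,da$, using
\[
\int_0^\infty|\psi_a(y)-\psi_a(z)|\,w(a)\,da=\Bigl|\int_y^zw\Bigr|,\qquad
\frac{(y-z)^2}{4(2M+1)}\le\Bigl|\int_y^zw\Bigr|\le|y-z|\bigl(w(y)+|y-z|\bigr).
\]
Since $w(f)\le|f-\mu|$, the numbers $A=\|f-\mu\|$ and $B=\|f-\theta f\circ\eta\|$ satisfy $A^2\le C(AB+B^2)$. Hence $\|f-\Pi f\|\le A\le CB$.

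In Model A, apply the case $M=1$ to the internal graph of each $V_i$. The total failure probability is $O(\sum_i1/|V_i|)$. At least a proportion $3/\Delta$ of the half-edges at each vertex is internal, so summing the $m$ inequalities gives~\eqref{eq:poincare}.
\end{proof}

From now on, statements about a fixed graph assume~\eqref{eq:poincare}.

\begin{lemma}\label{lem:spec}
The following hold.
\begin{enumerate}
\item[(i)] $\trel\asymp1/\gamma$.
\item[(ii)] $\|f-\Pi f\|^2\le C\langle f,(I-P^2)f\rangle$ for all $f:V\to\mathbb R$. Hence at most $m$ eigenvalues of $P$ have modulus above $1-c$.
\item[(iii)] If the support of $f$ contains at most half of each community, then $\|f\|^2\le C\cE(f)$ and $\|Pf\|\le(1-c)\|f\|$.
\item[(iv)] $\|f_t\|^2\le1/\pi_*+Ne^{-ct}$ for all $x$ and $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\hat f$ be the average of $f$ over each class. Then
\[
\langle f,(I-\theta\overline P)f\rangle=\|f-\hat f\|^2+\tfrac12\|\hat f-\theta\hat f\circ\eta\|^2 .
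\]
As $\|f-\hat f\|\le\|f-\Pi f\|$, the triangle inequality and~\eqref{eq:poincare} show that this is comparable to~\eqref{eq:form}. Minimising over $\theta$ and over centred $f$ of norm one gives (i).

For (ii), split $f$ into its projections on the non-negative and negative spectrum of $P$, and apply~\eqref{eq:poincare} to them with $\theta=1$ and $\theta=-1$ respectively. The claim on eigenvalues follows because $\Pi$ has rank $m$. In (iii), Cauchy--Schwarz gives $\|\Pi f\|^2\le\|f\|^2/2$, so $\|f\|^2\le2\|f-\Pi f\|^2$ and we apply~\eqref{eq:poincare} and (ii). Finally $f_{t+1}=Pf_t$ and $\|\Pi f_t\|^2\le1/\pi_*$, so (ii) gives $\|f_t\|^2-\|f_{t+1}\|^2\ge c(\|f_t\|^2-1/\pi_*)$. This implies (iv).
\end{proof}

\begin{lemma}\label{lem:sets}
For every $x$, every non-empty $A\subseteq V$ and every $\eps>0$,
\[
|P^t(x,A)-\pi(A)|\le\eps\quad\text{for all }t\ge C(\eps)\bigl(\log(2|A|)+\kappa/\gamma\bigr).
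\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:spec}(i) and (iv),
\[
|P^{t+s}(x,A)-\pi(A)|\le e^{-c\gamma s}\sqrt{\pi(A)}\,\|f_t\|\le e^{-c\gamma s}\bigl(1/\pi_*+\Delta|A|e^{-ct}\bigr)^{1/2}.
\]
This settles the case $\kappa=\log(e/\pi_*)$.

For $\kappa=m$, write $P^t(x,A)-\pi(A)=y_t+r_t$, where $y_t=\sum_{i\le m'}c_i\lambda_i^t$ collects the $m'\le m$ non-trivial eigenvalues of modulus above $1-c$. Then $|r_t|\le(1-c)^t\sqrt{\Delta|A|}$. So for $t\ge C(\eps)\log(2|A|)$ we have $|r_t|\le\eps/2$ and $|y_t|\le2$. Choose $k\asymp1/\gamma$ such that all $z_i=\lambda_i^k$ have modulus at most $1/36$, and let $p\ge2m$. By Newton's interpolation formula, $z^p$ agrees at $z_1,\dots,z_{m'}$ with
\[
R(z)=\sum_{j<m'}h_{p-j}(z_1,\dots,z_{j+1})\prod_{i\le j}(z-z_i),
\]
where $h_{p-j}$ is the sum of all $\binom pj$ monomials of degree $p-j$ in $j+1$ variables. The coefficients $R_j$ of $R$ satisfy $\sum_j|R_j|\le\sum_{j<m'}\binom pj36^{j-p}2^j\le2^{-p}$. Thus $|y_{t+pk}|=|\sum_jR_jy_{t+jk}|\le2^{1-p}$, and it remains to take $p=2m+\lceil\log_2(4/\eps)\rceil$.
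\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:trel}]
The first and last claims follow from Lemmas~\ref{lem:spec}(i) and~\ref{lem:sets}. For the second, note that $P^t(x,\cdot)$ is supported on at most $\Delta^t$ vertices, and that by~\cite[Theorem~12.5]{LP}
\begin{equation}\label{eq:trellower}
\tmix(\eps)\ge(\trel-1)\log(1/(2\eps)).\qedhere
\end{equation}
\end{proof}

\begin{lemma}\label{lem:smooth}
For every $x$ and $R\ge1$, the functions $\phi_t=f_t\wedge R$ satisfy
\[
\sum_{t\ge0}\|\phi_t-\Pi\phi_t\|_1^2\le C(1+\log R).
\]
\end{lemma}

\begin{proof}
Let $\psi=\sqrt{\phi_t}$, so that $\|\psi\|\le1$. By Cauchy--Schwarz and Lemma~\ref{lem:spec}(ii),
\[
\|\phi_t-\Pi\phi_t\|_1^2\le4\|\psi^2-(\Pi\psi)^2\|_1^2\le16\|\psi-\Pi\psi\|^2\le C\sum_v\pi(v)\Var_v\psi(X_1).
\]
Let $\Psi(y)=y\log y$ on $[0,R]$, continued by its tangent line at $R$. The inequality $y\log(y/a)-y+a\ge(\sqrt y-\sqrt a)^2$ gives
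\[
\Psi(y)-\Psi(a)-\Psi'(a)(y-a)\ge\int_{a\wedge R}^{y\wedge R}\frac{(y\wedge R)-z}{z}\,dz\ge\bigl(\sqrt{y\wedge R}-\sqrt{a\wedge R}\bigr)^2 .
\]
Take $y=f_t(X_1)$ and $a=f_{t+1}(v)$ under $\bP_v$, and average over $v$; vertices with $a=0$ contribute nothing. This gives
\[
\sum_v\pi(v)\Var_v\psi(X_1)\le\pi(\Psi(f_t))-\pi(\Psi(f_{t+1})).
\]
The right side telescopes, and $0\le\pi(\Psi(f_t))\le1+\log R$.
\end{proof}

\section{Entropy on the covering tree}\label{sec:tree}

\begin{lemma}\label{lem:tree}
On a tree with degrees in $[3,\Delta]$ the following hold.
\begin{enumerate}
\item[(i)] The distance of the walk from a fixed geodesic, or from a fixed vertex, has drift at least $1/3$. After $\ell$ steps it exceeds $\ell/6$ with probability at least $1-e^{-c\ell}$.
\item[(ii)] $F$ is multiplicative along geodesics, and $1/\Delta\le F(u,v)\le1/2$ for neighbours $u,v$.
\item[(iii)] The sum of $F(u,v)$ over all $v$ at a given distance from $u$ is at most $2$.
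\end{enumerate}
\end{lemma}

\begin{proof}
The distance increases with probability at least $2/3$ when it is positive, and at least $1/3$ when it is zero. Azuma's inequality gives (i), and comparison with a biased walk on $\mathbb Z$ gives $F(u,v)\le1/2$. Multiplicativity is the strong Markov property. The sum in (iii) is the expected number of vertices visited on a sphere. After visiting one of them, the walk must hit its parent before visiting another, which has probability at most $1/2$.
\end{proof}

\begin{prop}\label{prop:entropy}
W.h.p., for all $t\le T$,
\begin{equation}\label{eq:var}
\bE_\pi(W_{0,t}-\mathfrak ht)^2\le C\left(\frac t\gamma+\frac1{\gamma^2}+\frac{t^2}{\log^2N}\right).
\end{equation}
Under the assumptions of Theorem~\ref{thm:gauss} we have $1\lesssim\sigma^2\lesssim1/\gamma$ and, in probability,
\begin{equation}\label{eq:clt}
\max_{t_*/2\le t\le2t_*}\ \sum_x\pi(x)\sup_z\left|\bP_x\bigl(W_{0,t}\le\mathfrak ht+z\sigma\sqrt t\bigr)-\Phi(z)\right|\to0 .
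\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: averaging over the graph.} We claim that $\bE_\pi W_{0,t_0}$ and $\Var_\pi W_{0,t_0}$ are w.h.p.\ within $o(1)$ of their means. Let $r=\lceil\sqrt{\log N}\rceil$. For neighbours $u,v$, replace $F(u,v)$ by the probability of hitting $v$ before reaching distance $r$ from $u$, and extend this multiplicatively along geodesics. By Lemma~\ref{lem:tree}(ii), both quantities change by $O(t_0^22^{-r})=o(1)$.

We can write $\eta=\varphi^{-1}\eta_0\varphi$, where $\eta_0$ is fixed and $\varphi$ is a uniform class-preserving permutation of $H$. A transposition in $\varphi$ alters at most two edges. The stationary walk comes within distance $r+1$ of them by time $t_0$ with probability $O(t_0\Delta^r/N)$, so the modified quantities change by $O(t_0^3\Delta^r/N)$. Revealing $\varphi$ one value at a time bounds their variances by $O(t_0^6\Delta^{2r}/N)=o(1)$.

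\emph{Step 2: a martingale.} Write $W=-\log F$. For vertices $a,a'$ of the tree, $W(a,z)-W(a',z)$ depends only on the projection of $z$ onto the geodesic $[a,a']$, and is a Lipschitz function of it. By transience,
\[
\beta(a,a')=\lim_{t\to\infty}\bigl(W(a,\tX_t)-W(a',\tX_t)\bigr)
\]
exists. Suppose the walk starts from $v$ at distance $r$ from $[a,a']$. Its projection moves a distance at least $k\ge1$ with probability at most $2^{1-r-k}$, so
\begin{equation}\label{eq:beta}
|\bE_v\beta(a,a')-W(a,v)+W(a',v)|\le C2^{-r}.
\end{equation}
In particular $\oW(a,v)=\bE_v\beta(a,v)$ is within $C$ of $W(a,v)$. The function $q(v)=\bE_v\oW(v,\tX_1)$ is bounded and depends only on the image of $v$ in $V$. Since $\beta(a,v')=\beta(a,v)+\beta(v,v')$, the Markov property gives $\bE_v\oW(a,\tX_1)=\oW(a,v)+q(v)$.

Put $h=\pi(q)$. Then $\bE_\pi W_{0,t}=ht+O(1)$. Hence $h\asymp1$ by Lemma~\ref{lem:tree}, and $|h-\mathfrak h|\le C/\log N$ w.h.p.\ by Step~1. Let $u$ be the centred solution of $(I-P)u=q-h$. Then
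\[
S_t=\oW(\tX_0,\tX_t)-ht+u(X_t)-u(X_0)
\]
is a martingale, with increments $\xi_t=S_{t+1}-S_t=u(X_{t+1})-u(X_t)+O(1)$. We have $\cE(u)\le C\|u\|$ and $\|u\|^2\le C\cE(u)/\gamma$. So $\cE(u)\le C/\gamma$ and $\|u\|\le C/\gamma$, and~\eqref{eq:var} follows.

\emph{Step 3: stationary increments.} From now on $\pi_*\asymp1$, $\gamma\log N\to\infty$ and $t\asymp\log N$. Let $\ell=\lceil\sqrt{\gamma\log N}\rceil$. For $k\ge\ell$, define $\xi_k'$ like $\xi_k$, but with $\tX_{k-\ell}$ in place of $\tX_0$ in $\oW$. With $a=\tX_0$ and $a'=\tX_{k-\ell}$,
\[
\xi_k-\xi_k'=\bE_{\tX_{k+1}}\beta(a,a')-\bE_{\tX_k}\beta(a,a').
\]
By~\eqref{eq:beta} and Lemma~\ref{lem:tree}(i), this is bounded and has second moment $O(e^{-c\ell})=o(1)$. Under $\bP_\pi$ the sequence $(\xi'_k)$ is stationary. Let $s^2$ be its second moment.

With probability at least $1/\Delta$ we have $\tX_{k+2}=\tX_k$, and then $\xi_k+\xi_{k+1}=-2h$. Thus $s\ge c$. Also $|s-\sqrt{2\cE(u)}|\le C$. Therefore
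\begin{equation}\label{eq:s}
s^2\asymp1+\cE(u)\lesssim1/\gamma,\qquad \|u\|^2\le Cs^2/\gamma=o(s^2t).
\end{equation}
So $W_{0,t}-ht-S_t$ has $L^2$ norm $o(s\sqrt t)$, and $\Var_\pi W_{0,t}\sim s^2t$. By Step~1, $s/\sigma\to1$ in probability.

\emph{Step 4: a fourth moment.} Let $a_0=\|u\|\sqrt{2/\pi_*}$. For $a\ge a_0$ we have $\pi(u>a)\le\pi_*/2$, so Lemma~\ref{lem:spec}(iii) gives
\[
\|(u-a)_+\|^2\le C\cE((u-a)_+)\le C\langle(u-a)_+,(I-P)u\rangle\le C\|(u-a)_+\|_1 .
\]
Integrating against $(a-a_0)\,da$ gives $\|(u-a_0)_+\|_4^4\le C\|(u-a_0)_+\|_3^3$, whence $\|(u-a_0)_+\|_4\le C$. The same holds for $-u$. Thus $|\xi_k'|\le Cs/\sqrt\gamma+R$ for a random variable $R$ with $\bE_\pi R^4\le C$. Considering which of these two terms is larger, we get $\xi_k'^4\le C(s^2/\gamma)\xi_k'^2+CR^4$, and so
\begin{equation}\label{eq:fourth}
\bE_\pi\xi_k'^4\le Cs^4/\gamma .
\end{equation}

\emph{Step 5: the central limit theorem.} For $\psi:V\to\mathbb R$ and centred $f$, Lemma~\ref{lem:spec}(i) and (ii) give
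\[
|\langle\psi,f\rangle|\le\|\psi\|\,\|f-\Pi f\|+\|\psi\|_1\|\Pi f\|_\infty\le C\bigl(\|\psi\|+\|\psi\|_1/\sqrt\gamma\bigr)\langle f,(I-P^2)f\rangle^{1/2}.
\]
Taking $f=(I-P^2)^{-1}(\psi-\pi(\psi))$ yields
\begin{equation}\label{eq:dual}
\sum_{j\ge0}\|P^j\psi-\pi(\psi)\|^2\le C\bigl(\|\psi\|^2+\|\psi\|_1^2/\gamma\bigr).
\end{equation}
Let $\psi_1$ and $\psi_2$ be the conditional expectations of $\xi_k'^2$ given $X_{k+1}$ and given $X_{k-\ell}$. The covariance of $\xi_k'^2$ and $\xi_{k+\ell+1+j}'^2$ is $\langle\psi_1-s^2,P^j(\psi_2-s^2)\rangle$. Splitting $P^j$ evenly between the two factors and using~\eqref{eq:fourth} and~\eqref{eq:dual}, the absolute values of these covariances sum to $O(s^4/\gamma)$. Each of the $\ell+1$ shorter lags contributes $O(s^4/\gamma)$. Hence
\[
\Var_\pi\sum_{\ell\le k<t}\xi_k'^2\le Ct\ell s^4/\gamma=o(t^2s^4).
\]
Together with Step~3 and~\eqref{eq:fourth}, this gives
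\[
\bE_\pi\Bigl|\frac1{ts^2}\sum_{k<t}\xi_k^2-1\Bigr|\to0,\qquad
\frac{\bE_\pi\max_{k<t}\xi_k^2}{ts^2}\le C\Bigl(\frac\ell t+\frac1{\sqrt{\gamma t}}\Bigr)\to0 .
\]
By Markov's inequality, the same limits hold under $\bP_x$ for all $x$ outside a set of $\pi$-measure $o(1)$. These two conditions imply that $S_t/(s\sqrt t)$ is asymptotically standard normal~\cite[Theorem~3.2]{HH}. This holds along every sequence $t\asymp\log N$, so Step~3 gives~\eqref{eq:clt}.
\end{proof}

\begin{remark}\label{rem:window}
By~\eqref{eq:s}, w.h.p.\ $\sigma^2\asymp1+\sup_f\langle q-h,f\rangle^2/\cE(f)$. On a regular graph $q$ is constant, so $\sigma\asymp1$. Now take two comparable communities with constant degrees $d_1\ne d_2$ and $1/\log n\ll\alpha\ll1$. Most vertices of $V_i$ are far from the other community, and at those $q=\frac{d_i-2}{d_i}\log(d_i-1)+o(1)$. The choice $f=\mathbf 1_{V_1}$ then gives $\sigma^2\asymp1/\alpha$.
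\end{remark}

\section{Switching}\label{sec:switch}

The walk \emph{uses} the half-edges $e_0,\eta e_0,e_1,\eta e_1,\dots$ in this order. We call $e_s$ \emph{fresh} if it does not occur earlier in this list. Fix the starting vertex $x$ and put
\[
L=T^{12},\qquad g(v)=\sum_{t\le T}P^t(x,v).
\]
A vertex $v$ is \emph{regular} if $g(v)\le1/L$ and $N_j\ge L$ for all $j\sim v$. It is \emph{remote} if $g(v)\le L^{-4}$.

\begin{definition}
A \emph{score} is a family of numbers $U(b;B)=U_\eta(b;B)\ge0$, indexed by $b\in B\subseteq H$, with the following properties. We write $U(b)=U(b;\{b\})$.
\begin{enumerate}
\item[(S1)] $U(b;B)\le U(b)$.
\item[(S2)] $U_{\varphi\eta\varphi^{-1}}(\varphi b;B)=U_\eta(b;B)$ for every class-preserving permutation $\varphi$ supported on $B$.
\item[(S3)] For every $\eta$ and $b$ there is a measure $\rho_b$ on $H$, of mass at most $T^3$, such that $U(b;B)\ge U(b)(1-\rho_b(B\setminus\{b\}))$ for all $B\ni b$.
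\end{enumerate}
We denote by $\overline U(b)$ the average of $U(\cdot)$ over the class of $b$.
\end{definition}

Conjugation by $\varphi$ as in (S2) does not affect the edges that avoid $B$. If $b\in B$ and $\eta b\notin B$, it matches $\eta b$ to $\varphi b$. So (S2) holds for quantities defined by trajectories which use $B$ only once, through $b$, at their beginning or end.

\begin{lemma}\label{lem:rank}
Let $U$ be a score, $x\in V$, $s\le T$ and $8\le\omega\le T^3$. With $\mathbb P$-probability at least $1-2^{1-T}$,
\[
\bP_x\bigl(X_s\text{ is regular},\ e_s\text{ is fresh},\ U(e_s)>\omega\overline U(e_s)\bigr)\le32/\omega .
\]
\end{lemma}

\begin{proof}
Let $p$ be the left side and $r=\lfloor\omega/4\rfloor\ge\omega/8$. Run $T$ independent walks from $x$, stopping the $i$-th one when it has chosen its half-edge $b_i=e_s$, before $\eta b_i$ is revealed. Form the $i$-th \emph{group} from $b_i$ and $r-1$ independent uniform elements of its class, called companions. Let $B$ be the union of the groups. Let $\mathcal R$ be the event that
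\begin{itemize}
\item the $Tr$ chosen half-edges are distinct, and none was used in the first $s$ steps of any walk;
\item in each group, $b_i$ is the unique maximiser of $U(\cdot\,;B)$.
\end{itemize}
Condition on the trajectories and the companions, and suppose the first requirement holds. The conditional law of $\eta$ is invariant under conjugation by permutations within the groups. By (S2), the $r^T$ possible lists of unique maximisers are equally likely. So $\mathbb E\,\bP(\mathcal R)\le r^{-T}$.

Now fix $\eta$ with $p>32/\omega$. Say that group $i$ succeeds if its walk has the event in the lemma and each companion $b$ has $U(b)\le\omega\overline U(b)/2$. By Markov's inequality this has probability at least $p/2$. Condition on the success of all groups. The groups, together with their walks, remain independent. By regularity, the law of $b_i$ has atoms at most $2/(pL)\le\omega/L$. Given the $i$-th walk, its companions are independent with atoms at most $2/L$.

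The first requirement therefore fails with probability at most $Tr(Tr+2T^2)\omega/L\le1/T$. Similarly, the expectation of $\sum_i\rho_{b_i}(B\setminus\{b_i\})$ is at most $T\cdot Tr\cdot T^3\omega/L\le1/T$. If this sum is at most $1/2$, then by (S3) and (S1) each companion $b$ of $b_i$ satisfies
\[
U(b_i;B)\ge U(b_i)/2>\omega\overline U(b_i)/2\ge U(b;B).
\]
Thus $\bP(\mathcal R)\ge\frac12(p/2)^T\ge\frac12(2/r)^T$. Comparing the two bounds proves the lemma.
\end{proof}

We call the trajectory \emph{tame} up to time $t$ if the following two conditions hold.
\begin{enumerate}
\item[(T1)] If $s\le t$ and $X_s$ is remote, then $X_s,\dots,X_t$ are regular.
\item[(T2)] There is no $s<t$ for which $e_s$ is fresh and $X_{s+1}$ is a regular vertex in $\{X_0,\dots,X_s\}$.
\end{enumerate}
By (T2), the edges crossed between regular vertices form a forest, since the last edge of a cycle to be discovered would violate it. By (T1), the walk stays in this forest from its first visit to a remote vertex onwards.

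\begin{lemma}\label{lem:tame}
W.h.p., for every $x$, the trajectory is tame up to time $T$ with $\bP_x$-probability at least $1-2T^{-2}$.
\end{lemma}

\begin{proof}
We first note that $\sum_j1/N_j\le T$. This is clear in Model B, and for the internal classes of Model A. Testing the gap of $\overline P$ on $\mathbf 1_{V_i}$ shows that the outgoing class of $\cC_i$ has size at least $\gamma N\pi_i(1-\pi_i)$. So the outgoing classes contribute at most
\[
\gamma^{-1}\sum_i\Bigl(\frac1{|\cC_i|}+\frac1{N-|\cC_i|}\Bigr)\le2\gamma^{-1}\sum_i\frac1{|\cC_i|}=o(T).
\]
It follows that at most $(T+1)L+L^2T\le L^3$ vertices are not regular.

For any $A\subseteq V$ and $\delta>0$, the Markov property and the stationarity of $\pi$ give
\begin{equation}\label{eq:noreturn}
\bP_x\bigl(\exists\,s\le t\le T:\ g(X_s)\le\delta,\ X_t\in A\bigr)\le\delta\sum_v\sum_{k\le T}P^k(v,A)\le\delta(T+1)\Delta|A| .
\end{equation}
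Hence (T1) fails with probability at most $(T+1)\Delta/L\le T^{-2}$.

Fix $x$ and $s<T$, and let $p$ be the $\bP_x$-probability that (T2) is violated at $s$. Run $T$ independent walks for $s+1$ steps, one after another. Let $\mathcal R$ be the event that, for each walk, its last half-edge $e_s$ has not been used by it or by earlier walks, and $\eta e_s$ lies in a class of size at least $L$, at a vertex which this walk has already visited. Reveal $\eta$ along the walks. At each pairing, all other unpaired half-edges of a given class are equally likely partners. Thus $\mathbb E\,\bP(\mathcal R)\le(2\Delta T/L)^T$.

Fix $\eta$ with $p>T^{-3}$, and condition all walks to violate (T2) at $s$. Their endpoints are regular, so they have atoms at most $T^3/L$. With probability at least $1/2$ no walk visits the endpoint of another, and then $\mathcal R$ holds. Hence $\mathbb P(p>T^{-3})\le2(2\Delta T^4/L)^T\le2^{1-T}$. As $T\ge\log^2N$, a union bound over $x$ and $s$ finishes the proof.
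\end{proof}

\section{The distance to equilibrium}\label{sec:profile}

\begin{prop}\label{prop:density}
If $C_0$ is large enough, then w.h.p., for all $x$ and all $t\le T$,
\[
\bP_x\bigl(|\log f_t(X_t)-Z_t|>K/2\bigr)\le1/T .
\]
\end{prop}

\begin{proof}
We discard boundedly many events, each of $\bP_x$-probability $O(T^{-2})$.

\emph{Lower bound.} Let $\widetilde P$ be the transition matrix on the tree. For every $s\le t$,
\[
f_t(X_t)\ge\Delta^{-1}f_s(X_s)\,\widetilde P^{t-s}(\tX_s,\tX_t).
\]
Since $\sum_v\pi(v)\max_{j\sim v}a_s(j)\le\Delta$, we have $f_s(X_s)\ge T^{-3}e^{Y_s}$ except with probability $\Delta T^{-3}$; for $s=0$ this inequality is trivial. By Lemma~\ref{lem:tree}(iii), $\widetilde P^{t-s}(\tX_s,\tX_t)\ge T^{-4}e^{-W_{s,t}}$ except with probability $2(T+1)T^{-4}$. A union bound over $s$ gives $f_t(X_t)\ge T^{-8}e^{Z_t}$.

\emph{Three properties of the trajectory.} For the upper bound, define
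\[
\bar g(v)=\max_{j\sim v}\frac1{N_j}\sum_{k\le T}\bP_x(e_k\in H_j).
\]
For each $s$, the classes with $\bP_x(e_s\in H_j)<T^{-4}\sum_{k\le T}\bP_x(e_k\in H_j)$ contain $e_s$ with probability at most $(T+1)T^{-4}$. The probability that $X_s$ has a half-edge in one of them is at most $\Delta$ times this. So we may assume that
\begin{equation}\label{eq:gbar}
N\bar g(X_s)\le T^4e^{Y_s}\quad\text{for all }1\le s\le T.
\end{equation}

Next, we may assume that for all $k\le T$,
\begin{equation}\label{eq:restart}
X_k\text{ is not remote}\ \Longrightarrow\ Y_s\ge\log N-C\log T\text{ for some }s\in[k-C\log T,k].
\end{equation}
Indeed, at most $L^5$ vertices are not remote. By~\eqref{eq:noreturn} we may assume that all positions up to a visit to one of them have $g>L^{-6}$. Let $A=\{v:g(v)>L^{-6},\ \bar g(v)\le L^{-7}\}$. Then $|A|\le L^7$. By Markov's inequality, the half-edges at $A$ form a proportion at most $\Delta/L$ of each class. By Lemma~\ref{lem:spec}(iii), a walk started in $A$ stays there for $\ell$ steps with probability at most $\sqrt{\Delta|A|}(1-c)^\ell$. We may thus assume that the walk never spends $C\log T$ consecutive steps in $A$ before time $T$. So the interval in~\eqref{eq:restart} contains $0$ or a time $s$ with $\bar g(X_s)>L^{-7}$. Now~\eqref{eq:gbar} gives~\eqref{eq:restart}.

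Finally, let $U(b;B)$ be the $\bP_x$-probability that the first half-edge of $B$ used by the walk is $b$, and that it is first used as $\eta e_k$ for some $k<T$. This is a score. For (S3), let $\rho_b(b')$ be the probability that $b'$ is used before $b$, conditionally on the event defining $U(b)$. The total mass is at most $2T$. Since $\bP_x(\eta e_k=b)\le\Delta\bP_x(e_{k+1}=b)$, we have $\overline U(b)\le\Delta\bar g(v)$ for $b$ at $v$. Apply Lemma~\ref{lem:rank} with $\omega=T^3$ and a union bound over $x$ and $s$. Each half-edge at $X_s$ is chosen as $e_s$ with probability at least $1/\Delta$, so we may assume that for all $s\le T$,
\begin{equation}\label{eq:side}
U(b)\le\Delta T^3\bar g(X_s)\quad\text{if $X_s$ is regular and $b$ is a half-edge at $X_s$ not yet used.}
\end{equation}

\emph{A recursion.} Let $\tau_v$ be the hitting time of $v$, and let
\[
p(v)=\bP_x(\tau_v\le T\text{ and the trajectory is tame up to time }\tau_v).
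\]
If $P^t(x,v)>2p(v)$, then at least half of $P^t(x,v)$ comes from trajectories that are not tame. By Lemma~\ref{lem:tame}, we may assume that the trajectory is tame up to time $T$ and that $P^t(x,X_t)\le2p(X_t)$.

Let $v\ne v'$ be remote vertices, joined by an edge whose half-edge at $v'$ is $b'$. Let $\zeta$ be the value of $F$ on a lift of this edge directed from $v$ to $v'$. We claim that
\begin{equation}\label{eq:recursion}
p(v')\le\zeta\,p(v)+\sum_{b\text{ at }v',\ b\ne b'}U(b).
\end{equation}
Note that $v'\ne x$, as $g(x)\ge1$. The sum accounts for the trajectories which first enter $v'$ through a half-edge other than $b'$. A tame trajectory which first enters $v'$ through $b'$ moves, between $\tau_v$ and $\tau_{v'}$, inside a forest containing the given edge. Its lift therefore goes from $\tX_{\tau_v}$ to the neighbour across that edge. The strong Markov property at $\tau_v$ gives~\eqref{eq:recursion}.

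\emph{Upper bound.} If $X_t$ is not remote, then $Z_t\ge\log N-C\log T$ by~\eqref{eq:restart}, and we are done since $f_t\le N$. Otherwise put $v_0=X_t$, and recursively $s_i=\tau_{v_i}$ and $v_{i+1}=X_{s_i-1}$. Let $k$ be the first index such that $v_{k+1}$ is not remote. From time $s_k$ onwards the walk moves in a forest, in which $v_k,\dots,v_0$ is a simple path. So the product of the factors $\zeta$ along $v_i,\dots,v_0$ equals $e^{-W_{s_i,t}}$. Iterating~\eqref{eq:recursion}, and using~\eqref{eq:side} at the times $s_i$ together with $p(v_k)\le1$, we obtain
\[
p(X_t)\le e^{-W_{s_k,t}}+\Delta^2T^3\sum_{i<k}\bar g(X_{s_i})\,e^{-W_{s_i,t}} .
\]
By~\eqref{eq:gbar}, each term of the sum is at most $T^4e^{Z_t}/N$. Apply~\eqref{eq:restart} at time $s_k-1$, and note that $W_{s,t}\le W_{s_k,t}+(s_k-s)\log\Delta$ for $s\le s_k$. This shows that the first term is at most $T^Ce^{Z_t}/N$. Hence $f_t(X_t)\le Np(X_t)\le T^Ce^{Z_t}$.
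\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:profile}]
We use $1-d_x(t)=\|f_t\wedge1\|_1$. The set $\{f_t>e^{K/2}\}$ has measure at most $e^{-K/2}\le1/T$. Splitting its complement according to the communities and applying Proposition~\ref{prop:density},
\[
1-d_x(t)\le\frac1T+\sum_i\min\bigl\{\pi_i,\bP_x(e_t\in\cC_i,\ f_t(X_t)\le e^{K/2})\bigr\}\le1-D_x(t)+\frac2T .
\]
Now let $\phi_t=f_t\wedge e^{2K}$. The integral of $\phi_t$ over $\cC_i$ is at least $\bP_x(e_t\in\cC_i,\ f_t(X_t)\le e^{2K})$. So Proposition~\ref{prop:density} also gives
\[
1-d_x(t)\ge\|(\Pi\phi_t)\wedge1\|_1-\|\phi_t-\Pi\phi_t\|_1\ge1-D_x(t)-\frac1T-\|\phi_t-\Pi\phi_t\|_1 .
\]
Lemma~\ref{lem:smooth} now bounds the sum of squares.

The lower bound in~\eqref{eq:sandwich} follows from $D_x(t)\le d_x(t)+2/T$. For the upper bound, recall that $\tmix(\eps)\le T$ by Proposition~\ref{prop:trel}, and choose $x$ with $d_x(\tmix(\eps)-1)>\eps$. Every $t\in[t_D(\eps-\delta),\tmix(\eps))$ then contributes at least $\delta^2$ to the sum of squares. The criterion for cutoff follows from~\eqref{eq:sandwich}, because $\log T=o(\tmix(1/4))$ by Proposition~\ref{prop:trel}.
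\end{proof}

\section{From typical starting points to the worst one}\label{sec:worst}

\begin{prop}\label{prop:transfer}
Suppose that $\kappa/\gamma\le\log N$, and let $r=\log T+\kappa/\gamma$. For every $\eps>0$ there are $\eps'>0$ and $C(\eps)$ with the following property. For deterministic $a\ge0$ and $t\le T/2$, w.h.p.
\[
\sum_y\pi(y)(d_y(t)-a)_+\le\eps'\quad\Longrightarrow\quad d(t+C(\eps)r)\le a+\eps .
\]
If $\pi_*\asymp1$, the same holds with $r=\log T$.
\end{prop}

\begin{proof}
Let $\delta\le\eps/3$ be a small constant, and let $\ell=\lceil C_1r\rceil$ with $C_1$ large in terms of $\delta$. Note that $T\le2\log^3N$ and $\ell=O(\log N)=o(T)$. Call a class \emph{major} if $N_j/N\ge\delta^3e^{-\kappa}$. Call $s$ a \emph{regeneration} if $X_s$ is remote and regular, and $e_s$ is used exactly once in the first $T$ steps. We apply Lemma~\ref{lem:rank} to two scores, with $\omega=1/\delta$ and a union bound over $x$ and $s$. All estimates below then hold for every $x$.

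\emph{Step 1: there are many regenerations.} The set of vertices which are not remote has size at most $L^5=o(n)$. By Lemma~\ref{lem:sets}, the expected time spent in it before time $\ell$ is at most $\delta\ell$. When $\pi_*\asymp1$ and $r=\log T$, we use instead $P^s(x,A)\le\sqrt{\pi(A)}\|f_s\|$ and Lemma~\ref{lem:spec}(iv).

By Lemma~\ref{lem:tree}(i), the lifted walk visits on average at least $\ell/3$ distinct vertices before time $\ell$. At the first visit to each of them, at least two of the uncrossed edges there start with a half-edge in a class with $N_j/N\ge3\pi_*/\Delta$. With probability at least $1/\Delta$, the lifted walk takes one of these edges and never crosses it again. On a tame trajectory, all visits to a remote vertex lift to the same vertex of the tree. Hence the expected number of regenerations $s<\ell$ with $e_s$ in such a class is at least $\ell/(3\Delta)-\delta\ell-o(\ell)\ge\ell/(4\Delta)$.

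\emph{Step 2: many of them are in major classes.} We claim that the expected number of regenerations $s<\ell$ with $e_s$ in a major class is at least $\ell/(5\Delta)$. If $\kappa=\log(e/\pi_*)$, or if $\pi_*\asymp1$, this follows from Step~1 for small $\delta$.

In the remaining case $\kappa=m$ and $\ell\ge C_1m/\gamma$. Call a time $s$ \emph{persistent} if at least $\delta\ell/m$ of $e_{s+1},\dots,e_{s+\ell}$ lie in the class of $e_s$. There are at most $2m$ classes, so at most $2m(\delta\ell/m+1)\le4\delta\ell$ times $s<\ell$ are not persistent. Define
\[
U(b;B)=T^{-1}+\bP\bigl(0\text{ is persistent and }\eta e_0,e_1,\eta e_1,\dots,e_\ell\notin B\ \big|\ e_0=b\bigr).
\]
This is a score, with $\rho_b(b')$ equal to $T$ times the probability that $b'$ occurs in this list. If $e_0$ is uniform on $H_j$, then the density of $X_1$ has norm at most $(N/N_j)^{1/2}$. The function $v\mapsto\bP_v(e_0\in H_j)$ has norm at most $(N_j/N)^{1/2}$. So by Lemma~\ref{lem:spec}(i),
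\[
\bP(e_k\in H_j)\le N_j/N+(1-c\gamma)^{k-1}\qquad(k\ge1).
\]
If $H_j$ is not major, the sum of these bounds over $k\le\ell$ is at most $2\delta^3\ell/m$. By Markov's inequality, $\overline U\le T^{-1}+2\delta^2\le3\delta^2$ on $H_j$. By Lemma~\ref{lem:rank} and the Markov property, a given $s$ is a persistent regeneration in a class that is not major with probability at most $32\delta+3\delta$. So we lose at most $39\delta\ell$ of the regenerations of Step~1 on average, which proves the claim.

\emph{Step 3: major regenerations lead to good vertices.} For $B\subseteq H$ let
\[
d^B_y=\sum_z\bigl(\bP_y(X_t=z,\ B\text{ is not used in the first $t$ steps})-\pi(z)\bigr)_+ .
\]
Then $d_y^\emptyset=d_y(t)$. Adding half-edges to $B$ decreases $d_y^B$, by at most the probability of using one of them in $t$ steps. Therefore
\[
U(b;B)=T^{-1}+\bE\bigl[(d^B_{X_\ell}-a)_+\,\mathbf 1\{\eta e_0,e_1,\dots,\eta e_{\ell-1}\notin B\}\ \big|\ e_0=b\bigr]
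\]
is a score, with $\rho_b(b')$ equal to $T$ times the probability of using $b'$ in $\ell+t$ steps.

If $e_0$ is uniform on a major class, then $X_1$ has density at most $\delta^{-3}e^\kappa$. When $\ell\ge C_1\kappa/\gamma$, the law of $X_\ell$ is within $\delta^3/2$ of $\pi$ in total variation. When $\pi_*\asymp1$, it has bounded density. In either case, for small $\eps'$, the hypothesis gives $\overline U\le2\delta^3$ on major classes. By Lemma~\ref{lem:rank}, the Markov property and Markov's inequality, for each $s<\ell$,
\[
\bP_x\bigl(s\text{ is a regeneration in a major class},\ d^{\{e_s\}}_{X_{s+\ell}}>a+\delta\bigr)\le32\delta+2\delta .
\]
Moreover,
\[
\bE_x\bigl[d_{X_{s+\ell}}(t)-d^{\{e_s\}}_{X_{s+\ell}};\ X_s\text{ remote}\bigr]\le\bP_x\bigl(X_s\text{ is remote and is revisited during }[s+\ell,T]\bigr).
\]
On a tame trajectory such a visit is a return of the lifted walk. So the right side is $o(1)$ by Lemmas~\ref{lem:tame} and~\ref{lem:tree}(i).

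\emph{Step 4: conclusion.} Let $A=\{y:d_y(t)\le a+2\delta\}$. By Steps 2 and 3, for every $x$ there is $s<\ell$ with $\bP_x(X_{s+\ell}\in A)\ge1/(6\Delta)$. By the Markov property, the walk hits $A$ within $C(\delta)\ell$ steps with probability at least $1-\delta$. The strong Markov property and the monotonicity of $d_y$ give $d(t+C(\delta)\ell)\le a+3\delta$.
\end{proof}

Below, under $\bP_\pi$, the quantities $f_t$, $Y_s$ and $Z_t$ are those of the starting vertex $X_0$. A stationary walk visits a vertex with a half-edge in a class of size less than $N/(MT^2)$ during $[1,T]$ with probability at most $\Delta/T$. Since $a_s(j)\le N/N_j$, this gives
\begin{equation}\label{eq:Ybound}
\bP_\pi\bigl(Y_s\le\log(MT^2)\text{ for all }1\le s\le T\bigr)\ge1-\Delta/T .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:cutoff}]
Let $w=\sqrt{\log N/\gamma}+\kappa/\gamma$. If $\kappa/\gamma>\log N$, the bound follows from Proposition~\ref{prop:trel}. So assume $\kappa/\gamma\le\log N$. Then $w\le2\log N$ and $\log T=o(w)$.

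Fix $\delta>0$, and let $C_1$ be large in terms of $\delta$. If $t=t_*-C_1w$ is non-negative, then~\eqref{eq:var} gives $\bP_\pi(W_{0,t}<\log N-K)\ge1-\delta$. On this event $Z_t>K$. As $D_x(t)\ge\bP_x(Z_t>K)$, Theorem~\ref{thm:profile} gives $d(t)\ge1-2\delta$. This proves the lower bound on $\tmix(\eps)$.

For $t\in J=[t_*+C_1w,\,t_*+2C_1w]$, the bound~\eqref{eq:var} gives $\bP_\pi(W_{0,t}<\log N)\le\delta$. Put $R=MT^2e^K$ and $\phi_t=f_t\wedge R$. By~\eqref{eq:Ybound} and Proposition~\ref{prop:density},
\[
\sum_x\pi(x)\|f_t-\phi_t\|_1\le\bP_\pi(f_t(X_t)>R)\le2\delta\qquad(t\in J).
\]
Since $\log m\le\kappa$, we have $\log R\lesssim w$. By Lemma~\ref{lem:smooth}, some $t\in J$ has $\sum_x\pi(x)\|\phi_t-\Pi\phi_t\|_1\le\delta$. On the communities with $\pi_i\ge\delta/m$ we have $\Pi\phi_t\le m/\delta$. By stationarity, the integral of $\Pi\phi_t$ over the other communities is at most $\delta$ on average over $x$. Thus
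\[
\sum_x\pi(x)\,\|(f_t-m/\delta)_+\|_1\le4\delta .
\]
The function $f_t\wedge(m/\delta)$ has norm at most $\sqrt{m/\delta}$. By Lemma~\ref{lem:spec}(i), after a further $C\log(m/\delta)/\gamma\le C(\delta)w$ steps the $\pi$-average of $d_x$ is at most $5\delta$. By monotonicity the same holds at a deterministic time $t_*+C(\delta)w$. Proposition~\ref{prop:transfer} with $a=0$ gives the upper bound on $\tmix(\eps)$.

Finally let $m$ be bounded. Proposition~\ref{prop:trel} gives $\tmix(1/4)\asymp\log n+1/\gamma$. Along any subsequence on which $\gamma\log n$ is bounded, $\tmix(1/4)\asymp\trel\to\infty$. Then~\eqref{eq:trellower} shows that w.h.p.\ $\tmix(\eps)\ge2\tmix(1/4)$ for a small fixed $\eps$, so there is no cutoff.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
The bounds on $\sigma$ are in Proposition~\ref{prop:entropy}. Let $w=\sigma\mathfrak h^{-3/2}\sqrt{\log n}$ and $t_\lambda=t_*+\lambda w$, so that $\log T=o(w)$ and $w=o(t_*)$. As $M$ is bounded, $\log(MT^2)\le K$. So by~\eqref{eq:Ybound}, the events $\{Z_t>K\}$ and $\{W_{0,t}<\log N-K\}$ agree up to $\bP_\pi$-probability $o(1)$. By Lemma~\ref{lem:spec}(i), for $t\ge t_*/2$ and each $i$,
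\[
\sum_x\pi(x)\,|\bP_x(e_t\in\cC_i)-\pi_i|\le e^{-c\gamma t}=o(1).
\]
Hence, up to an error which is $o(1)$ on average over $x$, each minimum in $D_x(t)$ equals its second term. Then~\eqref{eq:clt} gives, in probability and locally uniformly in $\lambda$,
\[
\sum_x\pi(x)\,|D_x(t_\lambda)-\Phi(-\lambda)|\to0 .
\]

Fix $\lambda<\lambda'$. As $\log T=o(w)$, Theorem~\ref{thm:profile} provides $t\in[t_\lambda,t_{\lambda'}]$ with $\sum_x\pi(x)|d_x(t)-D_x(t)|=o(1)$. By the monotonicity of $d_x$, w.h.p.
\[
d(t_\lambda)\ge\Phi(-\lambda')-o(1)\qquad\text{and}\qquad\sum_x\pi(x)\bigl(d_x(t_{\lambda'})-\Phi(-\lambda)\bigr)_+=o(1).
\]
Proposition~\ref{prop:transfer} with $r=\log T$ turns the second estimate into $d(t_{\lambda'}+C(\eps)\log T)\le\Phi(-\lambda)+\eps$. Since $\lambda<\lambda'$ and $\eps$ are arbitrary and $\Phi$ is continuous, the theorem follows.
\end{proof}

\appendix

\section{Proofs of the combinatorial estimates}\label{app:comb}

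\begin{proof}[Proof of Lemma~\ref{lem:cut}]
Let $k_j\le2N_j/3$ be the $j$-th term on the left side, attained by the colour $z_j$, and let $\partial$ be the cardinality on the right side. Let $\delta\le1/12$ be a small absolute constant, and suppose that $\sum_jk_j>(1+1/\delta)^M\partial$. Order the classes so that $k_1\ge k_2\ge\cdots$. There is an index $i$ with $\delta k_i>\partial+\sum_{j>i}k_j$, as otherwise backward induction contradicts our assumption. So there is a non-empty set $I$ of classes such that
\begin{equation}\label{eq:gap}
\partial+\sum_{j\notin I}k_j<\delta k_i\quad\text{for all }i\in I.
\end{equation}
Fix $\theta$, $I$, the colours $(z_j)_{j\notin I}$, and for $i\in I$ the vector $p_i$ of colour frequencies on $H_i$. Let $H_I=\bigcup_{i\in I}H_i$ and $S=\sum_{i\in I}N_i\Ent(p_i)$, where $\Ent$ is Shannon entropy. Note that $N_i\Ent(p_i)\ge k_i\log(N_i/k_i)$.

Write $\eta=\varphi^{-1}\eta_0\varphi$, with $\eta_0$ fixed and $\varphi$ a uniform class-preserving permutation. The colouring $\chi'=\chi\circ\varphi^{-1}$ has the same frequencies as $\chi$ in each class, and $\chi'(\eta_0b)=\theta\chi'(b)$ for all but $\partial$ half-edges. We count the possible restrictions of $\chi$ and of $\chi'$ to $H_I$.

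The \emph{blocks} of $\chi$ are the sets of half-edges at a vertex, and those of $\chi'$ are the pairs $\{b,\eta_0b\}$. They have size at least $d$, with $d=3$ and $d=2$ respectively. A block is \emph{exceptional} if it is a pair violating the relation above, or if it contains a half-edge of a class $j\notin I$ whose colour is not $z_j$. By~\eqref{eq:gap}, the exceptional blocks which meet $H_I$, together with their colours, can be specified in at most
\[
\prod_{i\in I}\Bigl(\frac{9eN_i}{\delta k_i}\Bigr)^{\delta k_i}\le e^{S/24}
\]
ways, if $\delta$ is small. The colouring of any other block is determined by the colour of any one of its half-edges. In particular, it is already determined if the block is not contained in $H_I$.

Choose a restriction uniformly among those compatible with these data. By subadditivity over the remaining blocks, its entropy is at most $1/d$ times the sum of the entropies of the colours of the individual half-edges in $H_I$. By concavity this is at most $S/d$. Hence there are at most $e^{S(1/3+1/2+1/12)}=e^{11S/12}$ pairs of restrictions.

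The probability that $\varphi$ carries one given restriction to another is a product of reciprocal multinomial coefficients. By Stirling's formula it is at most $e^{-S}\prod_{i\in I}Ck_i$. There are $O(k_i)$ choices of $p_i$ for each $k_i$. So the failure probability is at most
\[
C\sum_{I\ne\emptyset}\ \prod_{i\in I}\ \sum_{1\le k\le2N_i/3}Ck^2(k/N_i)^{k/12}.
\]
In the inner sum, the terms with $k<12$ contribute $O(N_i^{-1/12})$. The others contribute at most $CN_i^{-1}\sum_kk^3(2/3)^{k/12}=O(1/N_i)$. This proves the first claim.

For $M=1$ it remains to treat $1\le k_1<12$, in which case~\eqref{eq:gap} forces $\partial=0$. If $\theta=-1$, the colours $1$ and $-1$ are then equally frequent, so $z_1=0$ for large $N$. For both signs, therefore, $\{\chi\ne z_1\}$ is a union of components of $G$. If it has $j$ vertices, then $k_1\ge3j$ is even. The probability that such a set exists is $O(N^{j-k_1/2})=O(1/N)$.
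\end{proof}

\begin{proof}[Proof of~\eqref{eq:gammaQ}]
Let $\overline\cE$ be the Dirichlet form of $\overline P$. On functions which are constant on the communities it agrees with that of $Q$, so $\gamma\le\gamma_Q$. The internal half-edges give $\overline P\ge\Delta^{-2}\Pi$ entrywise. So, as quadratic forms, $I+\overline P\ge\Delta^{-2}I$ and $I-\overline P\ge\Delta^{-2}(I-\Pi)$. For centred $f$ it follows that
\[
\gamma_Q\|\Pi f\|^2\le\overline\cE(\Pi f)\le2\overline\cE(f)+4\|f-\Pi f\|^2\le C\overline\cE(f).
\]
Together these bounds give $\gamma\gtrsim\gamma_Q$.

Indicator functions give $\gamma_Q\le2\alpha$. Conversely, let $f$ be constant on the communities with median $0$. Write $f=\sum_{k<m}c_k\mathbf 1_{A_k}$, where each $A_k$ has measure at most $1/2$ and is an upper level set with $c_k\ge0$ or a lower level set with $c_k\le0$. The increments of the summands between any two points have the same sign, so
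\[
\|f\|^2\le m\sum_kc_k^2\pi(A_k)\le\frac m\alpha\sum_kc_k^2\,\overline\cE(\mathbf 1_{A_k})\le\frac m\alpha\,\overline\cE(f).\qedhere
\]
\end{proof}

\section{Imitating a reversible chain}

\begin{proof}[Proof of Proposition~\ref{prop:embed}]
Let $\nu$ be the stationary law of $\cL$, and $\cE_\cL$ its Dirichlet form. Choose $\vartheta$ so that the numbers $7\nu_i\cL(i,j)/(3\vartheta)$, $i\ne j$, are integers, and put this many edges between $V_i$ and $V_j$. Let $|V_i|=\nu_in$ be even, let all internal degrees be $3$, and attach the outgoing half-edges to distinct vertices.

For fixed $r$, w.h.p.\ the internal balls of radius $r$ around these vertices are disjoint trees. The resistance from a vertex of the cubic tree to infinity is $2/3$. So the conductance between the two spheres around an outgoing edge, through the two balls and that edge, tends to $(2/3+1+2/3)^{-1}=3/7$. We take all limits as $n\to\infty$ and then $r\to\infty$.

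Given $\psi\in L^2(\nu)$, let $f$ equal $\psi(i)$ on $V_i$ outside the interiors of these balls, and be harmonic inside them. The map $\psi\mapsto f$ is linear and asymptotically isometric, and $\vartheta N\cE(f)\to\cE_\cL(\psi)$. By the min--max principle, the $m$ smallest eigenvalues of $\vartheta N(I-P)$ are asymptotically at most those of $-\cL$.

Let $\mathcal U$ be the span of the corresponding eigenfunctions, and let $f\in\mathcal U$ have norm one. By~\eqref{eq:poincare}, $\sum_v(f(v)-\Pi f(v))^2=O(1)$. Thus $\Pi$ maps $\mathcal U$ almost isometrically onto $L^2(\nu)$. Also, the average of $f$ on each of the spheres is within $O(2^{-r/2})$ of $\Pi f$. Averaging over spheres does not increase the energy inside the balls, so $\vartheta N\cE(f)\ge\cE_\cL(\Pi f)-o(1)$.

Transport the restriction of $\vartheta N(I-P)$ to $\mathcal U$ by $\Pi$. Every subsequential limit is self-adjoint, dominates $-\cL$ and has no larger trace, so it equals $-\cL$. By Lemma~\ref{lem:spec}(ii), all other eigenvalues of $P$ have modulus at most $1-c$. This proves the claim on $\trel$.

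For $s=C\log N$, Lemma~\ref{lem:spec}(iv) gives $\|f_s\|=O(1)$. Hence $f_{\vartheta Nt}=e^{t\cL}\Pi f_s+o(1)$ in $L^2$, uniformly in $x$. As $\Pi f_s$ is a probability density, convexity gives the required upper bound on $d(\vartheta Nt)$. Starting from $\pi$ conditioned on $V_i$ gives the matching lower bound.
\end{proof}

\end{document}
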